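# The classification of stable Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real-valued α-stable Markov processes, for every $0<\alpha<2$ and arbitrary skewness. Apart from trivial cases, the stationary ones on the real line are the Ornstein–Uhlenbeck processes and their time reversals. For symmetric stable laws we also characterise conditional independence given any finite number of variables. This identifies the vector-valued and higher-order stationary symmetric stable Markov sequences, and shows that the discrete Gaussian free field has no symmetric stable analogue. The starting point is Fries's representation of stable vectors on the unit cylinder of a semi-norm.

## 1. Introduction

Throughout, $0<\alpha<2$. "Stable" means α-stable, with skewness, shifts and constants allowed. SαS means symmetric α-stable. We write $X\perp Z\mid Y$ for conditional independence.

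### Previous results

Adler, Cambanis and Samorodnitsky [1] studied which SαS processes are Markov. For $1<\alpha<2$ they obtained necessary conditions and applied them to several special classes. They also found two different stationary Markov processes: the Ornstein–Uhlenbeck process and its time reversal.

Dombry and Eyi-Minko [3] record that "no complete characterization of SαS Markov processes is known but only necessary or sufficient conditions". They solve the stationary problem for *max*-stable processes, using explicit conditional distributions that are not available for sums. See [8] for more on the max-stable case.

Mixed causal–noncausal autoregressions are known to be Markov of finite order [6]. Engelke, Ivanovs and Thøstesen [4] characterise conditional independence between the *whole paths* of the coordinates of a Lévy process. They remark that it is unclear how conditional independence at a fixed time can easily be characterised. For a stable Lévy process, that is the question answered here. I know of no earlier classification, even in the stationary SαS case.

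### Results

Let $(X,Y,Z)$ be stable, with $Y$ real and $X,Z$ vectors. Say that $X$ is **driven by $Y$ relative to $Z$** if one of the following holds.

- **(a)** For some constant vector $a$, the vector $X-aY$ is independent of $(Y,Z)$.
- **(b)** $\alpha<1$, the support of $Y$ is a half-line with endpoint $c$, and
$$(X,Y,Z)\overset d=(X'+|Y-c|\,\xi,\;Y,\;Z).$$
Here $X'$ is stable, $\xi$ is a strictly 1-stable vector, and $X'$, $\xi$, $(Y,Z)$ are independent.

**Theorem 1.** *$X\perp Z\mid Y$ if and only if $X$ is driven by $Y$ relative to $Z$, or $Z$ is driven by $Y$ relative to $X$.*

Case (b) is needed. If $Y$ is positive and strictly stable and $\xi,\xi'$ are independent Cauchy variables, independent of $Y$, then $(Y\xi,Y,Y\xi')$ is stable by subordination. It is Markov, and (a) fails on both sides.

**Theorem 2.** *Let $(X,Y,Z)$ be SαS, where $Y$ is a vector with linearly independent coordinates. Then $X\perp Z\mid Y$ if and only if, after an invertible linear change of coordinates $Y=(Y^+,Y^-)$, there are matrices $M_1,M_2$ such that*
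$$(X-M_1Y^-,\,Y^+)\quad\text{and}\quad(Z-M_2Y^+,\,Y^-)\quad\text{are independent.}$$
*Either of $Y^\pm$ may be empty.*

**Theorem 3 (stable Markov processes).** *Let $(X_t)_{t\in T}$ be a real stable process on a totally ordered set.*

*(i) It is Markov if and only if one of the following holds at each $t$:*

- *every finite vector of later values is driven by $X_t$ relative to every finite vector of earlier values;*
- *the same holds with "earlier" and "later" exchanged.*

*For SαS processes, and whenever $\alpha\ge1$, the first alternative says that $(X_u-a_{t,u}X_t)_{u>t}$ is independent of $(X_s)_{s\le t}$ for some constants $a_{t,u}$.*

*(ii) Let $T=\mathbb Z$ or $\mathbb R$, and let the process be stationary with $X_0$ non-constant. It is Markov if and only if, possibly after time reversal,*
$$(X_{t+h}-\rho^hX_t)_{h>0}\ \text{ is independent of }\ (X_s)_{s\le t}\qquad\text{for all }t.$$
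*Here $\rho\in[-1,1]$ if $T=\mathbb Z$, and $\rho\in[0,1]$ if $T=\mathbb R$.*

On $\mathbb Z$ this is the AR(1) process. On $\mathbb R$ with $0<\rho<1$ it is the Ornstein–Uhlenbeck process $\int_{-\infty}^t\rho^{t-s}\,dL_s$, where $L$ is a stable Lévy process. The value $\rho=0$ gives independent variables, and $\rho=1$ gives a process constant in time. No regularity in $t$ is assumed.

Section 7 treats vector-valued sequences, higher-order sequences and graphical models. Skewed laws conditioned on more than one variable are not treated.

### Method

Fries [5] moves the spectral measure of a stable vector to the unit cylinder of a semi-norm that sees only the observed coordinates. The measure on the cylinder describes the unobserved coordinates when the observed ones are large. He uses this to predict extreme paths of a given process.

We use it in the opposite direction: conditional independence forces constraints on the cylinder measure. Fries assumes that the kernel of the semi-norm carries no spectral mass. We allow such mass and control it by Fourier asymptotics. For Theorem 2 with $\alpha>1$, we use the split between kernel and cylinder on the Fourier side.

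## 2. Preliminaries

Standard facts about stable laws are taken from [10, 11]. A stable vector has a finite spectral measure $\Gamma$ on the unit sphere, and Lévy measure
$$\nu(\cdot)=c_\alpha\int\Gamma(ds)\int_0^\infty \mathbf 1\{rs\in\cdot\}\,r^{-1-\alpha}\,dr .$$
We use the same letter $k$ for a linear form and for the corresponding linear combination of the coordinates. Write
$$\mathbb Ee^{ik}=e^{-\Psi(k)},\qquad N(k):=\operatorname{Re}\Psi(k)=\int(1-\cos k)\,d\nu=\int|k|^\alpha\,d\Gamma .$$
Call $k$ and $l$ **disjoint** if $kl=0$ holds $\Gamma$-a.e. Two families of jointly stable variables are independent if and only if each member of one is disjoint from each member of the other [10, §3.5].

The next lemma is the equality case of Clarkson's inequality, as used by Lamperti [7].

**Lemma 4.** *If $N(k\pm l)\ge N(k)+N(l)$ for both signs, then $k$ and $l$ are disjoint.*

*Proof.* For real $x,y$,
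$$|x+y|^\alpha+|x-y|^\alpha\le2(x^2+y^2)^{\alpha/2}\le2|x|^\alpha+2|y|^\alpha .$$
The last inequality is strict unless $xy=0$. Integrate against $\Gamma$. ∎

Let $Y\in\mathbb R^m$ be a subvector with $N(v\cdot Y)>0$ for all $v\neq0$. The complex measure $\mathbb E[e^{ik};Y\in dy]$ has the bounded, continuous, integrable density
$$q_k(y)=(2\pi)^{-m}\int e^{-\Psi(k+v\cdot Y)-iv\cdot y}\,dv. \tag{1}$$
If $X\perp Z\mid Y$, then
$$q_{a+b}\,q_0=q_a\,q_b \tag{2}$$
for all linear combinations $a$ of $(X,Y)$ and $b$ of $(Y,Z)$.

Let $(X^t,Y^t,Z^t)_{t\ge0}$ be the Lévy process with value $(X,Y,Z)$ at time 1. Its value at time $t$ has the law of $t^{1/\alpha}(X,Y,Z)+b_t$, where $b_t$ is deterministic and grows at most polynomially. **Conditional independence, and hence (2), therefore holds at every time $t>0$.** We write $q_k^t$ for the densities at time $t$.

We also use that, as $t\downarrow0$, the law at time $t$ divided by $t$ converges weakly to $\nu$ away from the origin [11, Corollary 8.9].

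## 3. The cylinder representation

In Sections 3–5, $Y$ is real and non-constant, and $U=(X,Z)$. Consider the semi-norm $\|(y,\omega)\|=|y|$ on the space of values of $(Y,U)$. Its unit cylinder consists of the two hyperplanes $y=\pm1$.

Following [5], push the measure $\|s\|^\alpha\Gamma(ds)$ forward to the cylinder by $s\mapsto s/\|s\|$. A change of radial variable gives
$$\nu|_{\{y\ne0\}}=\sum_\pm c_\pm\int_0^\infty \mathbb P\big(r(\pm1,\Theta_\pm)\in\cdot\big)\,r^{-1-\alpha}\,dr . \tag{3}$$
Here $c_\pm\ge0$, and $\Theta_\pm=(\xi_\pm,\zeta_\pm)$ are random vectors whose two parts correspond to $X$ and $Z$. Since $\Gamma$ is finite, $\mathbb E|\Theta_\pm|^\alpha<\infty$.

For $\theta=(u,w)$, write $q_\theta^t=q^t_{\theta\cdot U}$, and put
$$n_\theta(y)=c_\pm|y|^{-1-\alpha}\,\mathbb Ee^{i|y|\theta\cdot\Theta_\pm}\qquad(\pm y>0).$$
Conditional independence does not pass to weak limits in general. We therefore need a local form of the tail theorem of [5].

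**Lemma 5.** *For each $\theta$ and $\epsilon>0$, we have $t^{-1}q^t_\theta\to n_\theta$ in $L^1(\{|y|\ge\epsilon\})$ as $t\downarrow0$.*

*Proof.* Split the Lévy process into the compound Poisson process of jumps with $|y|>\epsilon/2$ and an independent remainder $(\tilde Y^t,\tilde U^t)$. Let $c$ be the rate of these jumps.

The event of two or more such jumps has probability $O(t^2)$. The event of none contributes at most $\mathbb P(|\tilde Y^t|\ge\epsilon)=o(t)$ in $L^1$ norm. The event of exactly one contributes the density
$$te^{-ct}\,\mathbb E\big[e^{i\theta\cdot\tilde U^t}\,\tilde n(y-\tilde Y^t)\big],\qquad \tilde n=n_\theta\mathbf 1_{\{|y|>\epsilon/2\}} .$$
The remainder tends to 0 in probability, and translation is continuous in $L^1$. So this density, divided by $t$, tends to $\tilde n$ in $L^1$. ∎

The "if" part of Theorem 1 is immediate, since a driven vector is, in law, a function of $Y$ and of noise independent of $(Y,Z)$. The case of constant $Y$ is also immediate. In the next two sections we assume $X\perp Z\mid Y$ and prove the "only if" part.

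## 4. Proof of Theorem 1 when $c_+,c_->0$

Put $d(k)=\min_vN(k+vY)$, and call $k$ a **residual** if $N(k)=d(k)$. Every $k$ differs from a residual by a multiple of $Y$. It suffices to prove the following.

> **Claim.** If $X$ and $Z$ are real residuals and $X\perp Z\mid Y$, then $X$ and $Z$ are disjoint, and at least one of them is disjoint from $Y$.

To deduce the theorem, replace each coordinate of the original vectors by a residual and apply the Claim to every pair. On at least one side, all the residuals are disjoint from $Y$. They are also disjoint from the residuals on the other side. This is (a).

### Step 1: $X$ and $Z$ are disjoint

A stable density with jumps of both signs is positive and continuous. At both ends it is asymptotic to a positive multiple of $|y|^{-1-\alpha}$ [12, Chapter 2]. Hence, for large $t$,
$$q_0^t(y)\ge t^{-C}(1+|y|)^{-1-\alpha}.$$
By (1), $|q^t_k|\le C_ke^{-td(k)}$ for $t\geq 1$.

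Let $k=X\pm Z+v_0Y$ be a residual. Since $|q_k^t|=|q^t_{X\pm Z}|$, identity (2) gives
$$|q^t_k(y)|\le C' t^{C}(1+|y|)^{1+\alpha}e^{-t(N(X)+N(Z))}. \tag{4}$$

Let $G$ be standard normal and let $\epsilon=t^{-4/\alpha}$. Then
$$e^{t\Psi(k)}\int q_k^t(y)e^{-\epsilon^2y^2/2}\,dy=\mathbb E\,e^{-t[\Psi(k+\epsilon GY)-\Psi(k)]}, \tag{5}$$
where the expectation is over $G$. The variable under the expectation has modulus at most 1, because $k$ is a residual. Since $\mathbb E|Y|^{\alpha/2}<\infty$, we have $\Psi(k+vY)-\Psi(k)=O(|v|^{\alpha/2})$ as $v\to0$. So (5) tends to 1 as $t\to\infty$.

Comparing with (4), we get $e^{-tN(k)}\le t^{C''}e^{-t(N(X)+N(Z))}$ for large $t$. Hence
$$N(X\pm Z)\ge N(k)\ge N(X)+N(Z),$$
and Lemma 4 applies.

### Step 2: one large jump

Divide (2) by $t^2$ and let $t\downarrow0$ along a sequence for which the convergence in Lemma 5 holds a.e. By continuity,
$$n_{u,w}\,n_{0,0}=n_{u,0}\,n_{0,w}\qquad\text{on }\mathbb R\setminus\{0\}.$$
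So on each hyperplane of the cylinder, $\xi_\pm$ and $\zeta_\pm$ are independent. By Step 1 their product is a.s. zero, so one of them is a.s. zero. (A similar dichotomy appears in [3].)

Suppose that neither $X$ nor $Z$ is disjoint from $Y$. After replacing $Y$ by $-Y$ if necessary,
$$\xi_+=0\ \text{a.s.},\qquad \mathbb P(\zeta_+\ne0)>0,\qquad \mathbb P(\xi_-\ne0)>0. \tag{6}$$

### Step 3: two large jumps rule out (6)

Write the Lévy process as a sum of independent stable Lévy processes $(X^t,Y_1^t,0)$ and $(0,Y_2^t,Z^t)$. Their Lévy measures are $\nu|_{\{x\ne0\}}$ and $\nu|_{\{x=0\}}$.

By (6), $Y_1$ has no positive jumps. Thus $\mathbb Ee^{\lambda Y_1^t}\le e^{Ct(1+\lambda^2)}$ for $\lambda>0$. Taking $\lambda=t^{-1/2}$ gives $\mathbb P(Y_1^t>1/2)=o(t^2)$ as $t\downarrow0$.

Let $\Omega_t=\{|X^t|>1\}$. Then $\mathbb P(\Omega_t)\sim t\,\nu(|x|>1)$. Given $\Omega_t$, the variable $-Y_1^t$ converges in law to a variable $R$, distributed as $-y$ under $\nu(\,\cdot\mid|x|>1)$. By (6), $R\ge0$ and $\mathbb P(R>0)>0$.

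Let $\tilde q^t_w$ be the density of $\mathbb E[e^{iwZ^t};Y_2^t\in dy]$. Then $\mathbb E[e^{iwZ^t};Y^t\in dy\mid\Omega_t]$ has density
$$r_w^t(y)=\mathbb E\big[\tilde q_w^t(y-Y_1^t)\mid\Omega_t\big].$$
The event $\{Y_1^t>1/2\}$ contributes $o(t)$ in $L^1$ norm. On its complement, $y-Y_1^t\ge1/2$ whenever $y\ge1$. Lemma 5, applied to $(Y_2,Z)$, gives $t^{-1}\tilde q_w^t\to n_{0,w}$ in $L^1[1/2,\infty)$. Hence
$$t^{-1}r_w^t\to\mathbb E\,n_{0,w}(\cdot+R)\quad\text{in }L^1[1,2].$$

Conditional independence gives $r^t_w\,q^t_{0,0}=r^t_0\,q^t_{0,w}$ a.e. Pass to the limit along a subsequence, and then use continuity to set $y=1$. With $R$ independent of $\zeta_+$, we obtain
$$\mathbb E\big[(1+R)^{-1-\alpha}e^{iw(1+R)\zeta_+}\big]=\mathbb E\big[(1+R)^{-1-\alpha}e^{iw\zeta_+}\big]\qquad(w\in\mathbb R).$$
The two sides are Fourier transforms of finite measures, so these measures coincide. Integrating $e^{-|z|}$ against them gives
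$$\mathbb E\Big[(1+R)^{-1-\alpha}\big(e^{-|\zeta_+|}-e^{-(1+R)|\zeta_+|}\big)\Big]=0 .$$
Thus $R\zeta_+=0$ a.s., which is a contradiction. This proves the Claim. ∎

## 5. Proof of Theorem 1 when $Y$ has jumps of one sign

We may assume $c_-=0<c_+$. If $\alpha<1$, we also translate the vector so that it has no drift, and then $Y$ has support $[0,\infty)$. Write $(\xi,\zeta)=\Theta_+$.

For $\operatorname{Re}\lambda\ge0$, the Lévy–Khintchine formula [11, Theorem 25.17] gives
$$\mathbb Ee^{i\theta\cdot U^t-\lambda Y^t}=e^{tK_\theta(\lambda)}.$$
The function $K$ is jointly continuous. It is holomorphic in $\lambda$ for $\operatorname{Re}\lambda>0$, and by (3),
$$K_\theta''(\lambda)=\int_0^\infty y^2e^{-\lambda y}n_\theta(y)\,dy. \tag{7}$$

### Step 1: a saddle-point formula

Choose $\delta\in(0,1/4)$ such that $\operatorname{Re}K_\theta''\ge c>0$ on $|\lambda-1|\le2\delta$ for all small $\theta$. Put $\eta_0=-K_0'(1)$, a real number.

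By Rouché's theorem, for small $\theta$ and for $\eta$ in a small complex disc $\mathcal D$ about $\eta_0$, the equation $K_\theta'(\lambda)=-\eta$ has a unique solution $\lambda_\theta(\eta)$ with $|\lambda-1|<\delta/2$. This solution is holomorphic in $\eta$ and tends to 1 as $(\theta,\eta)\to(0,\eta_0)$. Set
$$L_\theta(\eta)=K_\theta(\lambda_\theta)+\eta\lambda_\theta,\qquad\text{so that}\quad L_\theta'=\lambda_\theta,\quad L_\theta''=-1/K_\theta''(\lambda_\theta).$$
We claim that for $\theta$ small and $\eta$ real and close to $\eta_0$,
$$q_\theta^t(t\eta)\sim\big(2\pi tK_\theta''(\lambda_\theta)\big)^{-1/2}e^{tL_\theta(\eta)}\qquad(t\to\infty). \tag{8}$$

Write $\lambda_\theta=r+is$. Fourier inversion of $e^{-ry}q_\theta^t(y)$ gives
$$q^t_\theta(t\eta)=\frac{e^{tL_\theta(\eta)}}{2\pi}\int_{\mathbb R}e^{tF(v)}\,dv,\qquad F(v)=K_\theta(\lambda_\theta+iv)-K_\theta(\lambda_\theta)+iv\eta .$$
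For $|v|\le\delta$, Taylor's formula gives $\operatorname{Re}F(v)\le-cv^2/2$ and $F(v)=-K_\theta''(\lambda_\theta)v^2/2+O(|v|^3)$.

For $|v|\ge\delta$, use the inequality $1-\cos(a-b)\ge\frac12(1-\cos b)-(1-\cos a)$:
$$\begin{aligned}\operatorname{Re}K_\theta(\lambda_\theta+iv)&=K_0(r)-\int e^{-ry}\big[1-\cos(\theta\cdot\omega-(s+v)y)\big]\,d\nu\\&\le K_0(r)+N(\theta\cdot U)-\tfrac12\int e^{-ry}\big[1-\cos((s+v)y)\big]\,d\nu .\end{aligned}$$
Since $|s+v|\ge|v|/2$ and $r\le2$, scaling shows that the last integral is at least $c'|v|^\alpha$, with $c'>0$ independent of $(\theta,\eta)$. Also, $K_0(r)+N(\theta\cdot U)-\operatorname{Re}K_\theta(\lambda_\theta)\to0$ as $(\theta,\eta)\to(0,\eta_0)$.

After shrinking the neighbourhoods, we therefore have $\operatorname{Re}F(v)\le-c'|v|^\alpha/4$ for $|v|\ge\delta$. This range contributes an exponentially small term to the integral. On $|v|\le\delta$, rescale $v$ by $\sqrt t$ and use dominated convergence. This proves (8).

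### Step 2: equal sums and equal products

Insert (8) into (2). It follows that $\exp\{t(L_{u,w}+L_{0,0}-L_{u,0}-L_{0,w})\}$ has a finite nonzero limit as the real parameter $t$ tends to infinity. So the exponent vanishes, and the prefactors must then agree:
$$L_{u,w}+L_{0,0}=L_{u,0}+L_{0,w},\qquad L''_{u,w}\,L''_{0,0}=L''_{u,0}\,L''_{0,w}. \tag{9}$$
Both identities extend analytically to $\mathcal D$. Differentiate the first twice and substitute it into the second:
$$(L''_{u,0}-L''_{0,0})(L''_{0,w}-L''_{0,0})=0 .$$

For each small $(u,w)$, one of these holomorphic factors vanishes identically. So, after exchanging $X$ and $Z$ if necessary, the first factor vanishes for all small $u$. By (9), there are numbers $\kappa(u),\psi(u)$ such that
$$L_{u,w}(\eta)=L_{0,w}(\eta)-\kappa(u)\eta-\psi(u).$$
Differentiating gives $\lambda_{u,w}=\lambda_{0,w}-\kappa(u)$, and hence
$$K_{u,w}(\lambda)=K_{0,w}(\lambda+\kappa(u))-\psi(u). \tag{10}$$
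This holds on a nonempty open set, and therefore for $\operatorname{Re}\lambda>\max(0,-\operatorname{Re}\kappa(u))$.

### Step 3: reading off the cylinder measure

By (7), (10) and uniqueness of Laplace transforms, for small $u,w$,
$$\mathbb Ee^{iy(u\cdot\xi+w\cdot\zeta)}=e^{-\kappa(u)y}\,\mathbb Ee^{iyw\cdot\zeta}\qquad(y>0). \tag{11}$$
Take $w=0$. Then $\operatorname{Re}\kappa\ge0$, and $\kappa$ extends to a positively homogeneous function of degree 1. The vector $\xi$ is strictly 1-stable, with characteristic function $e^{-\kappa}$. By continuity, (10) holds for $\operatorname{Re}\lambda\ge0$.

*Suppose $\alpha\ge1$.* Then $\xi$ is integrable. It has the same law as the average of $n$ independent copies, so it is a constant $a$, and $\kappa(u)=-iu\cdot a$. Put $\lambda=iu\cdot a-iv$ in (10) and take real parts. For small $u,w$ and all $v$,
$$N\big(u\cdot(X-aY)+vY+w\cdot Z\big)=N(vY+w\cdot Z)+\operatorname{Re}\psi(u).$$
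Setting $v=0$ and $w=0$ identifies the last term as $N(u\cdot(X-aY))$. Lemma 4 now gives (a).

*Suppose $\alpha<1$.* Then $K_\theta(\lambda)=\int(e^{i\theta\cdot\omega-\lambda y}-1)\,d\nu$. By (11), the contributions of $\{y>0\}$ to $K_{u,0}(\lambda)$ and to $K_{0,0}(\lambda+\kappa(u))$ agree. Thus
$$\psi(u)=\int_{\{y=0\}}(1-e^{iu\cdot x})\,d\nu,$$
which is the exponent of a stable vector $X'$. Every term of (10) is homogeneous of degree $\alpha$ in $(u,w,\lambda)$, so (10) holds for all $u,w$. At $\lambda=-iv$ it reads
$$\mathbb Ee^{i(u\cdot X+vY+w\cdot Z)}=e^{-\psi(u)}\,\mathbb E\big[e^{-\kappa(u)Y}e^{i(vY+w\cdot Z)}\big].$$
This is (b), and Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Let $W$ be a linear space of jointly SαS variables. Call a linear projection on $W$ **splitting** if its range and kernel are independent.

**Lemma 6.** *Any two splitting projections $\pi,\pi'$ commute, and $\pi\pi'$ is splitting.*

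*Proof.* Let $k\in\operatorname{ran}\pi$ and put $l=(1-\pi)\pi'k$. Work with a spectral measure of the finitely many variables involved. A splitting projection decomposes a function into disjoint parts, so $|l|\le|\pi'k|\le|k|$ a.e. But $l\in\ker\pi$ is disjoint from $k$, so $l=0$.

Thus $\pi'$ preserves $\operatorname{ran}\pi$, and likewise $\ker\pi$. So the projections commute. Their product has range $\operatorname{ran}\pi\cap\operatorname{ran}\pi'$ and kernel $\ker\pi+\ker\pi'$, and these are disjoint. ∎

Let $W=A+B$, and let $V\subset A\cap B$ be finite-dimensional. A **cut** is a splitting projection $\pi$ on $W$ such that
$$\pi B\subset V,\qquad(1-\pi)A\subset V .$$
A cut preserves $A$, $B$ and $V$.

**Theorem 2′.** *$A\perp B\mid V$ if and only if there is a cut. The spaces $A$ and $B$ may be infinite-dimensional.*

Theorem 2 is the case $A=\operatorname{span}(X,Y)$, $B=\operatorname{span}(Y,Z)$, $V=\operatorname{span}Y$. The vectors $Y^+$ and $Y^-$ are bases of $\pi V$ and $(1-\pi)V$.

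Suppose $\pi$ is a cut. The independent families $\operatorname{ran}\pi$ and $\ker\pi$ remain independent given their subfamilies $\pi V$ and $(1-\pi)V$. Since $A\subset\operatorname{ran}\pi+V$ and $B\subset\ker\pi+V$, we get $A\perp B\mid V$.

For the converse, assume $A\perp B\mid V$. Until §6.4, $W$ is finite-dimensional. We regard its elements as linear forms, and let $\Gamma$ be the spectral measure of a basis of $W$. Its support $S$ spans the dual space $W^*$.

### 6.1 A variational identity

Integrate (2) at time $t$ over $y$. By Parseval's formula and symmetry,
$$\int_Ve^{-t[N(a+b+g)+N(g)]}\,dg=\int_Ve^{-t[N(a+g)+N(b-g)]}\,dg .$$
Both exponents are continuous and grow like $|g|^\alpha$. Take logarithms, divide by $t$ and let $t\to\infty$. For all $a\in A$ and $b\in B$,
$$\min_{g\in V}\,[N(a+b+g)+N(g)]=\min_{g\in V}\,[N(a+g)+N(b-g)]. \tag{T}$$
We show that (T) alone implies that a cut exists.

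Put $d(k)=\min_{g\in V}N(k+g)$, and again call $k$ a residual if $N(k)=d(k)$. Minimising (T) over $a$ in a coset of $V$ gives $d(a+b)=d(a)+d(b)$. For residuals $f\in A$ and $h\in B$, this yields $N(f\pm h)\ge N(f)+N(h)$. By Lemma 4,
$$\text{every residual in }A\text{ is disjoint from every residual in }B. \tag{12}$$
In particular, a residual in $A\cap B$ is zero. Hence $A\cap B=V$.

### 6.2 The case $\alpha\le1$

By subadditivity, the left side of (T) equals $N(a+b)$. So every $k\in W$ can be written as $k=a'+b'$ with $a'\in A$, $b'\in B$ and $N(k)=N(a')+N(b')$.

The pointwise inequality $|k|^\alpha\le|a'|^\alpha+|b'|^\alpha$ is then an equality $\Gamma$-a.e., and by continuity on all of $S$. So $a'$ and $b'$ vanish at every zero of $k$ in $S$.

Let $(s_i)$ be a basis of $W^*$ contained in $S$, with dual basis $(e_i)$. For $k=e_i$, the forms $a'$ and $b'$ vanish at all $s_j$ with $j\neq i$, so they are multiples of $e_i$. Therefore
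$$\text{every vector of every such dual basis lies in }A\cup B. \tag{13}$$

Join $e_i$ and $e_j$ by an edge if $e_i(s)e_j(s)\ne0$ for some $s\in S$. We claim that no path joins a vertex in $A\setminus B$ to a vertex in $B\setminus A$. The proof is a basis exchange of the kind familiar from matroid theory.

If such paths exist, choose a shortest one over all choices of basis, and label it $e_0,\dots,e_r$, with $e_0\in A\setminus B$. It has no chords, and its interior vertices lie in $A\cap B$. Pick $s\in S$ with $e_0(s)e_1(s)\ne0$, and replace $s_0$ by $s$. The new dual basis has
$$e_i'=e_i-\frac{e_i(s)}{e_0(s)}\,e_0\qquad(i\ne0).$$

- If $r=1$, then $e_1'$ lies in neither $A$ nor $B$. This contradicts (13).
- If $r\ge2$, then $e_1'\in A\setminus B$. Since there are no chords, $e_i'=e_i$ for $2\le i\le r$, and $e_1'e_2'=e_1e_2$ on $S$. So $e_1',\dots,e_r'$ is a shorter path of the same kind, again a contradiction.

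Thus each connected component lies in $A$ or in $B$. Vertices in different components are disjoint. So there is a splitting projection $\pi$ with $\operatorname{ran}\pi\subset A$ and $\ker\pi\subset B$. Since $A\cap B=V$, it is a cut.

### 6.3 The case $\alpha>1$

On any subspace $H\subset W$, the function $N$ is $C^1$, strictly convex and superlinear. Its conjugate
$$I_H(\ell)=\sup_{k\in H}\,[\ell(k)-N(k)]$$
has the same three properties on $H^*$ [9, §26]. We apply $I_H$ to functionals on larger spaces by restriction.

When $A\cap B=V$, both sides of (T) are finite convex functions of $a+b$. Taking conjugates shows that (T) is equivalent to
$$I_W+I_V=I_A+I_B\quad\text{on }W^*. \tag{T*}$$

We prove by induction on $\dim V$ that (T) yields a cut. Suppose first that every residual in $A$ is disjoint from $V$. This includes the case $V=0$. By (12), these residuals are disjoint from $B$. Their span $A_1$ then satisfies $A=A_1+V$ and $W=A_1\oplus B$. The projection onto $A_1$ along $B$ is a cut.

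Otherwise, fix a residual $f\in A$ that is not disjoint from $V$. Put
$$B_0=\{b\in B:\ b\text{ is disjoint from }f\},\qquad V_0=V\cap B_0\subsetneq V .$$
By (12), $B=B_0+V$. We will show that $(A,V_0,B_0)$ also satisfies (T).

**Step 1: isolating the kernel of the semi-norm $|f|$.** On $B$, write $N=\tilde N+M$, where
$$\tilde N(k)=\int_{\{f=0\}}|k|^\alpha\,d\Gamma,\qquad M(k)=\int_{\{f\ne0\}}|k|^\alpha\,d\Gamma .$$
The integral $\int\operatorname{sgn}(f)|f|^{\alpha-1}k\,d\Gamma$ vanishes for $k\in V$, because $f$ is a residual. It also vanishes for $k\in B_0$. Thus, for $k\in B$ and $s>0$,
$$N(sf+k)-N(sf)=\int\Big(|sf+k|^\alpha-|sf|^\alpha-\alpha\operatorname{sgn}(f)|sf|^{\alpha-1}k\Big)\,d\Gamma .$$
The integrand lies between $0$ and $C|k|^\alpha$. Since $\alpha<2$, it tends to $|k|^\alpha\mathbf 1_{\{f=0\}}$ as $s\to\infty$. So these nonnegative convex functions of $k$ converge to $\tilde N$ pointwise, and hence locally uniformly.

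Put $a=sf$ in (T), subtract $N(sf)$, and let $s\to\infty$. The minimisers stay bounded because $N$ is coercive. For all $b\in B$ we obtain
$$\min_{g\in V}\,[\tilde N(b+g)+N(g)]=\min_{g\in V}\,[\tilde N(g)+N(b-g)].$$
Let $\tilde I_H\in[0,\infty]$ be the conjugate of $\tilde N$ on $H$. Taking conjugates in $b$ gives
$$\tilde I_B=\tilde I_V+J\quad\text{on }B^*,\qquad\text{where }J:=I_B-I_V . \tag{14}$$

**Step 2: $J$ is constant on cosets of $\Sigma$,** where $\Sigma\subset B^*$ is the annihilator of $B_0$.

The function $M$ is the $\alpha$-th power of an $L^\alpha$ norm on $B/B_0\cong V/V_0$, a space whose dual is $\Sigma$. Its conjugate $M^*$ on $\Sigma$ is $C^1$, positive away from 0, and homogeneous of degree greater than 1. The formula for the conjugate of a sum [9, Theorem 16.4] gives, for $H\in\{V,B\}$,
$$I_H(\ell)=\min_{\ell'\in\ell+\Sigma}\big[\tilde I_H(\ell')+M^*(\ell-\ell')\big]. \tag{15}$$

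Fix a coset $\mathcal L$ of $\Sigma$. All gradients below are taken along $\mathcal L$. Restriction to $V$ is injective on $\Sigma$, so both $I_V$ and $I_B$ are strictly convex and coercive on $\mathcal L$. Let $\ell_V$ and $\ell_B$ be their minimisers on $\mathcal L$.

Let $T_H\ell$ be a minimiser in (15). The usual proximal-point argument shows that $T_H^n\ell\to\ell_H$ for every $\ell\in\mathcal L$. Indeed, $I_H\le\tilde I_H$ gives
$$I_H(T_H\ell)+M^*(\ell-T_H\ell)\le I_H(\ell).$$
So the iterates are bounded and their increments tend to 0. The function $\tilde I_H(T_H\ell)+M^*(\cdot-T_H\ell)$ lies above $I_H$ and touches it at $\ell$, so
$$\nabla I_H(\ell)=\nabla M^*(\ell-T_H\ell).$$
Every limit point of the iterates is therefore a critical point of $I_H$, and equals $\ell_H$.

Now use $T_V\ell$ as a competitor in (15) for $H=B$, and $T_B\ell$ as a competitor for $H=V$. By (14),
$$J(T_B\ell)\le J(\ell)\le J(T_V\ell).$$
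Iterating gives $J(\ell_B)\le J(\ell)\le J(\ell_V)$ for all $\ell\in\mathcal L$.

So $\ell_V$ maximises $J$ on $\mathcal L$, and $\nabla I_B(\ell_V)=\nabla I_V(\ell_V)+\nabla J(\ell_V)=0$. Hence $\ell_V=\ell_B$, and $J$ is constant on $\mathcal L$.

**Step 3: the induction.** By duality, the minima of $I_B$ and $I_V$ over $\ell+\Sigma$ are $I_{B_0}(\ell)$ and $I_{V_0}(\ell)$. Step 2 therefore gives
$$I_B-I_V=I_{B_0}-I_{V_0}.$$
Also $A+B_0=W$ and $A\cap B_0=V_0$. So (T\*) holds for $(A,V_0,B_0)$.

By induction there is a splitting projection with $\pi B_0\subset V_0$ and $(1-\pi)A\subset V_0$. The second inclusion implies $\pi V\subset V$. Hence $\pi B=\pi B_0+\pi V\subset V$, and $\pi$ is a cut for $(A,V,B)$.

### 6.4 Infinite-dimensional $A$ and $B$

A cut is determined by its restriction to $V$. To see this, let $\pi,\pi'$ be cuts that agree on $V$. The projection $\pi(1-\pi')$ has range in $V$ and vanishes on $V$, so it is zero. By symmetry, $\pi=\pi\pi'=\pi'$.

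The splitting projections of $V$ commute, so there are only finitely many of them. Consider pairs of finite-dimensional spaces $V\subset A'\subset A$ and $V\subset B'\subset B$. For each pair, the set of splitting projections of $V$ that extend to a cut is nonempty, and it shrinks as the pair grows.

So one projection of $V$ extends for every pair. By uniqueness the extensions are consistent, and they define a cut on $A+B$. ∎

## 7. Markov processes and graphs

### Proof of Theorem 3

(i) The Markov property says that $X_I\perp X_J\mid X_t$ for every $t$ and all finite sets $I<t<J$. Being driven passes to subvectors on both sides.

Suppose the process is Markov. If the first alternative failed for $(I,J)$ and the second for $(I',J')$, both would fail for $(I\cup I',J\cup J')$. This contradicts Theorem 1. The converse is the easy half of Theorem 1.

For the last sentence of (i), case (b) cannot occur. The coefficient in (a) is unique when $X_t$ is non-constant, and can be taken to be 0 otherwise.

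(ii) A real strictly 1-stable variable is either Cauchy or constant. If $X_0$ lives on a half-line, then so does every $X_t$. This forces $\xi$ in (b) to be constant, so (b) reduces to (a).

By (i) and stationarity, possibly after time reversal, there are unique numbers $\rho(h)$ such that $(X_{t+h}-\rho(h)X_t)_{h>0}$ is independent of $(X_s)_{s\le t}$ for all $t$. The identity
$$N(X_h)=|\rho(h)|^\alpha N(X_0)+N(X_h-\rho(h)X_0)$$
gives $|\rho(h)|\le1$. The variable
$$[X_{h+h'}-\rho(h')X_h]+\rho(h')[X_h-\rho(h)X_0]$$
is disjoint from $X_0$, so uniqueness gives $\rho(h+h')=\rho(h)\rho(h')$.

On $\mathbb Z$ this means $\rho(h)=\rho(1)^h$. On $\mathbb R$ we have $\rho(h)=\rho(h/2)^2\in[0,1]$, so $\rho$ is monotone and the same formula holds. The converse follows from (i). ∎

If $X_0$ has characteristic function $\varphi$, the innovation $X_h-\rho^hX_0$ has characteristic function $\varphi(v)/\varphi(\rho^hv)$. So $\rho$ and $\varphi$ determine the law of the process, which justifies the identifications made after Theorem 3.

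### Vector-valued and higher-order sequences

**Corollary 7.** *(i) Let $(X_t)_{t\in\mathbb Z}$ be a stationary SαS sequence in $\mathbb R^d$, where $X_0$ has linearly independent coordinates. It is Markov if and only if, in suitable linear coordinates $X_t=(X_t^+,X_t^-)$, there are matrices $P,Q$ such that*
$$X_t^+=PX_{t-1}^++\varepsilon_t^+,\qquad X_{t-1}^-=QX_t^-+\varepsilon_t^-,$$
*and, for every $t$, the families $(X_s^+,\varepsilon_s)_{s\le t}$ and $(X_s^-,\varepsilon_{s+1})_{s\ge t}$ are independent. In particular, the vectors $\varepsilon_t=(\varepsilon_t^+,\varepsilon_t^-)$ are i.i.d.*

*(ii) If a real stationary SαS sequence is Markov of order $p$, then the sequence $\sum_{j=0}^p\phi_jX_{t-j}$ is i.i.d., possibly zero, for some $(\phi_0,\dots,\phi_p)\ne0$.*

*Proof.* (i) Suppose the representation holds. The past is a function of the first family and $X_t^-$. The future is a function of the second family and $X_t^+$. The two families remain independent given $X_t$, so the sequence is Markov.

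Conversely, let $A_t$, $V_t$, $B_t$ be the spans of the coordinates at times $\le t$, $=t$, $\ge t$. By Theorem 2′ there are cuts at each time. Choose a cut $\pi_t$ whose rank on $V_t$ is minimal.

Let $\pi'$ be any cut at a time $t'\ge t$. The range of $1-\pi'$ lies in $B_{t'}\subset B_t$, so the projection $\pi_t(1-\pi')$ has range in $V_t$. By Lemma 6, $\pi_t\pi'=\pi_t-\pi_t(1-\pi')$ is therefore a cut at time $t$. Minimality forces $\pi_t\pi'=\pi_t$.

It follows that $\pi_t$ is unique, so the time shift carries $\pi_t$ to $\pi_{t+1}$. It also follows that the ranges of the $\pi_t$ increase with $t$ and that their kernels decrease.

Let $X_0^+$ and $X_0^-$ be bases of $\pi_0V_0$ and $(1-\pi_0)V_0$, and define $X_t^\pm$ by shifting. The cut property gives matrices $P,Q$ with
$$\pi_{t-1}X_t^+=PX_{t-1}^+,\qquad(1-\pi_t)X_{t-1}^-=QX_t^- .$$
Thus $\varepsilon_t=(\pi_t-\pi_{t-1})(X_t^+,X_{t-1}^-)$. The first family lies in $\operatorname{ran}\pi_t$ and the second in $\ker\pi_t$, so they are independent.

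(ii) If $X_0,\dots,X_p$ are linearly dependent, the conclusion is immediate. Otherwise apply (i) to the vector $(X_t,\dots,X_{t-p+1})$. The span of $X_{t-p},\dots,X_t$ has dimension $p+1$. It is spanned by $\varepsilon_t$ together with the $p$ coordinates of $(X_{t-1}^+,X_t^-)$. So some coordinate of $\varepsilon_t$ is nonzero, and it is the required combination. ∎

When the noise in (ii) is nonzero, the polynomial $\sum\phi_jz^j$ has no zero on the unit circle, and the stationary solution is unique [2]. That solution is a mixed causal–noncausal autoregression, and these are Markov by [6]. So, apart from sequences satisfying an exact linear recurrence, they are precisely the real stationary SαS sequences that are Markov of finite order.

### Graphical models

The *concentration graph* of $(X_1,\dots,X_n)$ joins $i$ and $k$ unless $X_i$ and $X_k$ are conditionally independent given the other coordinates. For Gaussian vectors, every graph occurs.

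**Corollary 8.** *A triangle-free graph is the concentration graph of an SαS vector with linearly independent coordinates if and only if each of its connected components has at most one cycle. In particular, no rectangular grid with two or more squares occurs.*

*Proof.* Write $W=\operatorname{span}(X_1,\dots,X_n)$ as a direct sum of as many independent nonzero subspaces $W_j$ as possible. By Lemma 6, a splitting projection preserves each $W_j$. By maximality, it is 0 or the identity there. Let $C_j$ be the set of indices $i$ such that $X_i$ has a nonzero coefficient in some element of $W_j$.

Apply Theorem 2′ to $A=\operatorname{span}(X_l:l\ne k)$, $B=\operatorname{span}(X_l:l\ne i)$ and $V=A\cap B$. A cut exists if and only if each $W_j$ lies in $A$ or in $B$. So $i$ and $k$ are adjacent if and only if some $C_j$ contains both.

In a triangle-free graph, each $C_j$ therefore contributes at most one edge. By linear independence, a component with $m$ vertices contains $C_j$ for at most $m$ indices $j$. It thus has at most $m$ edges, and so at most one cycle.

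Conversely, orient such a graph so that each vertex $i$ has at most one outgoing edge $i\to\sigma(i)$. Take i.i.d. nonzero SαS variables $\varepsilon_i$ and solve
$$X_i=\tfrac12X_{\sigma(i)}+\varepsilon_i,$$
omitting the first term when $i$ has no outgoing edge. The system is invertible, because its linear part is a contraction in the maximum norm. We can take $W_j=\mathbb R\varepsilon_j$, so the concentration graph is the given one. ∎
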